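\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\two}{\underline{2}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Kc}{\mathit{Kc}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tot}{Tot}

\title{A strict model for the odd Khovanov homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sarkar, Scaduto and Stoffregen refined odd Khovanov homology to a
$\ZZ_2$-equivariant stable homotopy type and proved that it is a link
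invariant. We give a simpler proof. Their homotopy coherent diagram of
little boxes is replaced by a strictly commutative cube of finite
complexes, given by a formula, whose total cofiber has the same
equivariant stable homotopy type. Coherence of the underlying Burnside
functor follows from a genus count, and the third Reidemeister move
reduces to three cancellations in a four-crossing tangle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Khovanov homologies}
Khovanov \cite{Kho} lifted the Jones polynomial to a bigraded homology
theory, computed from the cube of resolutions of a link diagram $L$.
Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS} built a second theory on the
same cube out of exterior algebras. The two complexes, called even and
odd, have the same generators and agree modulo $2$. Putyra \cite{Put}
later placed them in a common framework. We write $\Kc_o(L)$ for the odd
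complex.

\subsection{Khovanov homotopy types}
Spectra whose cohomology is even Khovanov homology were constructed by
Lipshitz and Sarkar \cite{LS}, using flow categories, and by Hu, Kriz
and Kriz \cite{HKK}, using infinite loop space theory. Lawson, Lipshitz
and Sarkar \cite{LLS1,LLS2} showed that these spectra agree, and obtained
them from a functor to the Burnside category by means of little boxes.
Sarkar, Scaduto and Stoffregen \cite{SSS} added signs to this
construction and thereby refined the odd theory. The purpose of this
paper is a simpler proof of their main result \cite[Theorem~1.1]{SSS},
in its equivariant form.

\begin{thm}[Sarkar--Scaduto--Stoffregen]\label{thm:main}
Let $L$ be an oriented link diagram and let $j\in\ZZ$. The
$\ZZ_2$-equivariant stable homotopy type of the spectrum $\X_o^j(L)$ of
Definition~\ref{def:main} depends only on $j$ and on the isotopy class of
the link, and not on the diagram or on any auxiliary choice. It is
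represented by a finite $\ZZ_2$-equivariant CW spectrum whose cells are
indexed by the Khovanov generators of quantum grading $j$, and this
indexing identifies its reduced cellular cochain complex with
$\Kc_o^{*,j}(L)$.
\end{thm}

A cochain complex does not determine a spectrum. Indeed, Rajapakse
\cite{Raj}, following work of Sch\"utz \cite{Sch}, showed that two of the
refinements of $\Kc_o$ constructed in \cite{SSS} already differ for the
torus knot $T_{3,4}$. We therefore also prove that our spectrum is the
intended one.

\begin{thm}\label{thm:compare}
Every little box realization of the odd Khovanov Burnside functor of $L$
in quantum grading $j$, formed as in \cite[Definition~5.2]{SSS}, is stably
equivalent to $\X_o^j(L)$. The equivalence is $\ZZ_2$-equivariant when
the boxes are chosen equivariantly.
\end{thm}

\subsection{Burnside functors and their realizations}
A Burnside functor prescribes a cube of maps between wedges of spheres,
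in which one sphere may be sent to several others. For this the sphere
has to be pinched, and pinch maps commute only up to homotopy. In
\cite{LLS1,SSS} all the higher homotopies are chosen inductively, using
the connectivity of spaces of boxes. One then takes a homotopy colimit
and merges its cells to obtain one cell per generator. Rajapakse
\cite{Raj} gives an alternative realization using signed flow categories.

Our main observation is that no higher homotopies are needed if the
spheres are replaced by suitable complexes homotopy equivalent to them.
For each pair of morphisms that must be pinched apart we write down a
strict diagram of homotopy circles that does so. Each circle is a union
of two faces of a cube, with two vertices identified. The smash product
of these diagrams handles all pairs at once
(Proposition~\ref{prop:spheres}), and the spectrum is the total cofiber
of the resulting commutative cube. Its cells can be read off directly,
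and independence of the model takes one line
(Proposition~\ref{prop:unique}). The same line proves
Theorem~\ref{thm:compare}. Homotopy coherent diagrams occur only in that
comparison, because they occur in the definition being compared.

Two combinatorial steps also become shorter. First, the coherence of the
odd Burnside functor is checked in \cite{SSS} using the enumeration of
three-crossing configurations in \cite{LS}. We use instead that a
cobordism with three saddles has genus at most one
(Lemma~\ref{lem:short}). Second, for the third Reidemeister move,
\cite{SSS} invokes the table of cancellations in a six-crossing tangle
from \cite{LS}, which follows Baldwin \cite{Bal}. We compare both sides
of the move with one set of generators of the braid
$\sigma_1\sigma_2\sigma_1\sigma_2$.

Much is borrowed. The odd Burnside functor, its determination by signs,
and the use of a reflection to realize a sign are due to \cite{SSS}. The
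passage from squares and hexagons to all morphisms in
Proposition~\ref{prop:functor} is the permutohedron argument of
\cite{LLS1,LLS2}, phrased as a group action. Comparing two structures
through their product is a familiar device from the theory of operads
\cite{May}. The changes of auxiliary data follow \cite[\S2]{ORS}. The
cancellations for the first two Reidemeister moves, and the first
cancellation for the third, go back to \cite{Kho,BN}.

No result of \cite{SSS}, \cite{LS} or \cite{LLS1,LLS2} is used in the
proofs. From the literature on Khovanov homology we assume only that the
even and odd complexes are defined, as recalled in \S\ref{sec:kh}.

\section{Odd Khovanov homology}\label{sec:kh}

We recall the odd complex of \cite{ORS}, with the sign conventions of
\cite{SSS}.

\subsection{The cube category}
Let $\two^n$ be the category with objects $\{0,1\}^n$ and one morphism
$u\to v$ whenever $u\geq v$ coordinatewise. Put $|u|=\sum_i u_i$. A
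morphism $u\to v$ is an \emph{edge in direction $i$} if $u$ and $v$
differ only in the $i$th coordinate, and we then put
$s_{u,v}=u_1+\dots+u_{i-1}$.

\subsection{The odd cube}
Let $L$ be a link diagram with $n$ ordered crossings. At each crossing
choose an arrow joining the two strands of the $0$-resolution. A
clockwise quarter turn makes it an arrow joining the strands of the
$1$-resolution. For $v\in\two^n$, let $L_v$ be the corresponding
resolution, and let $\Lambda(v)$ be the exterior algebra over $\ZZ$
generated by its circles. An edge $u\to v$ gives a map
$d'_{u,v}\from\Lambda(v)\to\Lambda(u)$ as follows.
\begin{itemize}[leftmargin=*]
\item If two circles of $L_v$ merge in $L_u$, then $d'_{u,v}$ is the ring
homomorphism identifying them.
\item If a circle $a$ splits into $a_1$ and $a_2$, with the arrow pointing
from $a_1$ to $a_2$, then $d'_{u,v}(\omega)=(a_1-a_2)\wedge\iota(\omega)$.
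Here $\iota$ is the ring homomorphism that sends $a$ to $a_1$ and fixes
the other circles.
\end{itemize}

A square of the cube is a \emph{ladybug} if, in its lowest resolution,
the ends of its two arrows $\alpha,\beta$ alternate around a single
circle. In each direction of a ladybug, one edge is a split and the other
is a merge, and both composites around the square vanish. Orient the
circle as the boundary of the side containing $\alpha$. The ladybug has
\emph{type X} if the ends occur in the cyclic order tail of $\alpha$,
tail of $\beta$, head of $\alpha$, head of $\beta$, and \emph{type Y}
otherwise. This is symmetric in $\alpha$ and $\beta$. Reversing one of
the two arrows changes the type, and so does reflecting the plane. Around
any other square, the two composites are nonzero and agree up to sign.

An \emph{edge assignment of type X} is a choice of signs $\epsilon_{u,v}$
on the edges such that
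\begin{enumerate}[leftmargin=*]
\item the maps $d_{u,v}=\epsilon_{u,v}d'_{u,v}$ commute around every
square, and
\item the product of the four signs of a ladybug is $-1$ exactly when the
ladybug has type X.
\end{enumerate}
Edge assignments of type Y are defined likewise. Both kinds exist
\cite[Lemma~1.2]{ORS}. The odd Khovanov complex is
\[
\Kc_o(L)=\bigoplus_{v\in\two^n}\Lambda(v),\qquad
\partial=\sum_{\text{edges }u\to v}(-1)^{s_{u,v}}d_{u,v}.
\]

\subsection{Khovanov generators}
Order the circles of each $L_v$. The ordered monomials
$x=a_1\wedge\dots\wedge a_m$ form a basis of $\Lambda(v)$, and we call
them the \emph{generators} over $v$. Set
\[
q(x)=\#\{\text{circles of }L_v\}-2m+|v|.
\]
The maps $d_{u,v}$ preserve $q$. Nothing so far requires an orientation
of $L$. If $L$ is oriented and has $n_-$ negative crossings, then $x$ has
homological grading $|v|-n_-$ and quantum grading $q(x)+n-3n_-$.

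The matrix entries of $d_{u,v}$ are $0$ or $\pm1$. Their absolute values
are the matrix entries of the edge maps of the even cube \cite{Kho}. The
latter come from the topological quantum field theory of the Frobenius
algebra $\ZZ[X]/(X^2)$, a circle being labeled $X$ when it occurs in the
monomial. In that theory, iterated products and coproducts have matrix
entries $0$ or $1$, and a handle acts as multiplication by $2X$. Hence a
cobordism without closed components and of total genus $g$ induces a map
whose matrix entries are $0$ or $2^g$.

\section{Signed Burnside functors}\label{sec:burn}

It is convenient to describe a Burnside functor by its category of
elements.

\subsection{Categories over the cube}
\begin{defn}\label{def:burn}
A \emph{signed Burnside functor} on $\two^n$ is a finite category $F$,
with a functor to $\two^n$ and a multiplicative sign $\sgn(f)=\pm1$ on
morphisms, such that:
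\begin{enumerate}[leftmargin=*,label=(b-\arabic*)]
\item the only morphisms over identities are identities;
\item\label{it:uf} if $u\geq v\geq w$, every morphism over $u\to w$ is
uniquely a composite $gh$ with $h$ over $u\to v$ and $g$ over $v\to w$.
\end{enumerate}
\end{defn}

This is the notion of \cite[\S3]{SSS} in other words. The objects over
$u$ form the set $F(u)$, the morphisms over $u\to v$ form the signed
correspondence from $F(u)$ to $F(v)$, and composition provides the
coherent bijections.

Write $|x|=|u|$ for $x\in F(u)$. A \emph{step} is a morphism over an
edge. By \ref{it:uf}, every morphism is a composite of steps, uniquely so
once the order of their directions is prescribed. The \emph{totalization}
$\Tot(F)$ is the chain complex freely generated by the objects, with $x$
in degree $|x|$, in which a step $f\from x\to y$ over $u\to v$
contributes $(-1)^{s_{u,v}}\sgn(f)\,y$ to the boundary of $x$.

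A \emph{fork} is an ordered pair $(a,b)$ of distinct morphisms that have
the same source and lie over the same morphism of $\two^n$. A morphism
\emph{passes through} $a$ if it has the form $gah$.

\begin{lem}\label{lem:fork}
If $(a,b)$ is a fork, no morphism passes through both $a$ and $b$.
\end{lem}
\begin{proof}
Suppose $gah=g'bh'$. Then $h$ and $h'$ lie over the same morphism of the
cube, so \ref{it:uf} gives $ga=g'b$. A second application gives $a=b$.
\end{proof}

\subsection{Subquotients}
A set $K$ of objects of $F$ is \emph{convex} if it contains $y$ whenever
there are morphisms $x\to y\to z$ with $x,z\in K$. The full subcategory
on $K$ is then a signed Burnside functor, which we also call $K$.

A subset $K'$ of a convex set $K$ is \emph{upper} if no step goes from
$K\setminus K'$ to $K'$, and \emph{lower} if no step goes from $K'$ to
$K\setminus K'$. Upper and lower subsets are again convex. A convex set
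$K$ is \emph{matched in direction $i$} if every object of $K$ is the
source or target of exactly one step of $K$ in direction $i$.

\section{Realizations of Burnside functors}\label{sec:real}

In this section, spaces are based and carry an action of $\ZZ_2$, and
maps are based and equivariant. An \emph{equivalence} is an equivariant
homotopy equivalence. The group acts trivially on the spheres $S^m$ and
on suspension coordinates. Our spectra are formal suspensions
$\Sigma^rX$, with $r\in\ZZ$ and $X$ equivalent to a finite $\ZZ_2$-CW
complex. We write $\Sigma^rX\simeq\Sigma^{r'}X'$ if the spaces
$\Sigma^{r+m}X$ and $\Sigma^{r'+m}X'$ are equivalent for large $m$.

\subsection{Total cofibers}
For $u\in\two^n$, let $I^u\subset[0,1]^n$ be the face on which $t_i=0$
whenever $u_i=0$. The \emph{total cofiber} of a commutative cube
$G$ of spaces is
\[
\Cof(G)=\Bigl(\coprod_{u\in\two^n}I^u\times G(u)\Bigr)\Big/\sim.
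\]
Here $(t,z)\in I^u\times G(u)$ is identified with its image in
$I^v\times G(v)$ if $v\leq u$ and $t\in I^v$. It is identified with the
basepoint if $z$ is the basepoint or some $t_i$ equals $1$. For every
$i$, the space $\Cof(G)$ is the mapping cone of
\begin{equation}\label{eq:cone}
\Cof(G|_{u_i=1})\longrightarrow\Cof(G|_{u_i=0}).
\end{equation}
It follows by induction that $\Cof$ commutes with suspension, and that a
map of cubes which is an equivalence at each vertex induces an
equivalence of total cofibers.

\subsection{Separated diagrams}
Fix a signed Burnside functor $F$. A \emph{diagram} $T$ on $F$ is a
functor $x\mapsto T_x$ from $F$ to finite based $\ZZ_2$-CW complexes and
continuous maps. Smash products of diagrams are formed objectwise, and a
space is regarded as a constant diagram. Write $T\sim T'$ if $T$ and $T'$
are joined by a zigzag of natural transformations that are equivalences
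at every object.

\begin{defn}
A diagram $T$ \emph{separates} a fork $(a,b)$ with source $x$ if, for
every $z\in T_x$, at least one of $a(z)$ and $b(z)$ is the basepoint. It
is \emph{separated} if it separates every fork.
\end{defn}

A separated diagram gives a cube
\[
u\longmapsto\bigvee_{x\in F(u)}T_x.
\]
The map attached to $u\to v$ sends $z\in T_x$ to $f(z)$, where $f$ is the
unique morphism from $x$ over $u\to v$ with $f(z)\neq *$. If there is no
such $f$, it sends $z$ to the basepoint. This map is continuous: it is
the map $T_x\to\prod_{f\from x\to y}T_y$, whose image lies in the wedge,
followed by a fold map. The cube commutes strictly, by \ref{it:uf}. We
denote its total cofiber by $\|T\|$.

\begin{lem}\label{lem:exchange}
If $T$ is separated and $U\sim U'$, then $T\wedge U$ and $T\wedge U'$ are
separated, and $\|T\wedge U\|$ is equivalent to $\|T\wedge U'\|$.
\end{lem}
\begin{proof}
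A smash product separates every fork that one of its factors separates.
So smashing the given zigzag with $T$ produces a zigzag of separated
diagrams. This induces a zigzag of maps of cubes, all of which are
equivalences at every vertex.
\end{proof}

The following construction takes the place of the little boxes.

\begin{prop}\label{prop:spheres}
There is a separated diagram $S$ on $F$, with trivial $\ZZ_2$-action,
such that $S\sim S^N$, where $N$ is the number of forks.
\end{prop}
\begin{proof}
For an object $x$, let $Q_x$ be the cube of all functions
\[
\theta\from\{\text{morphisms with source }x\}\longrightarrow[0,1].
\]
A morphism $f\from x\to y$ acts by $(f\theta)(g)=\theta(gf)$. This makes
$Q$ a functor, and the constant functions form a constant subfunctor
$[0,1]\subset Q$.

Fix a fork $(a,b)$, and let $D_x\subset Q_x$ be the union of the two
faces
\begin{equation}\label{eq:faces}
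\begin{split}
&\{\theta\mid\theta(g)=1\text{ whenever $g$ passes through $a$}\},\\
&\{\theta\mid\theta(g)=0\text{ whenever $g$ passes through $b$}\}.
\end{split}
\end{equation}
If $g$ passes through $a$ or $b$ then so does $gf$. Hence $D$ is a
subfunctor of $Q$. By Lemma~\ref{lem:fork} the two faces meet, so $D_x$
is contractible. The first face contains the constant function $1$, and
the second contains the constant function $0$. Collapse these two
vertices to a basepoint. The inclusions
\[
D/\{0,1\}\longrightarrow Q/\{0,1\}\longleftarrow[0,1]/\{0,1\}=S^1
\]
are objectwise equivalences, since they come from inclusions of
contractible complexes containing both vertices. Thus $D/\{0,1\}\sim S^1$.

Now let $x$ be the source of $a$ and $b$. If $\theta$ lies in the first
face of \eqref{eq:faces}, then $a\theta$ is the constant function $1$. If
it lies in the second, then $b\theta$ is the constant function $0$. So
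$D/\{0,1\}$ separates $(a,b)$. Take $S$ to be the smash product of these
diagrams over all forks.
\end{proof}

\subsection{Realization}
Let $R$ be the diagram on $F$ with value $[0,1]/\{0,1\}$ at every object,
in which negative morphisms act by the reflection $r(t)=1-t$ and positive
morphisms by the identity. The group $\ZZ_2$ also acts by $r$.

\begin{defn}
A \emph{$k$-dimensional model} of $F$ is a separated diagram $T$ with
$T\sim R\wedge S^{k-1}$. The \emph{realization} of $F$ is the spectrum
$|F|=\Sigma^{-k}\|T\|$.
\end{defn}

Proposition~\ref{prop:spheres} provides the canonical model $R\wedge S$,
of dimension $N+1$.

\begin{prop}\label{prop:unique}
Up to stable equivalence, $|F|$ does not depend on the model.
\end{prop}
\begin{proof}
Let $T$ be a $k$-dimensional model. Apply Lemma~\ref{lem:exchange} first
with the separated factor $T$, and then with the separated factor $S$:
\[
\Sigma^N\|T\|=\|T\wedge S^N\|\simeq\|T\wedge S\|\simeq
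\|R\wedge S^{k-1}\wedge S\|=\Sigma^{k-1}\|R\wedge S\|.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:cells}
The spectrum $|F|$ is equivalent to a finite $\ZZ_2$-equivariant CW
spectrum with one cell of dimension $|x|$ for each object $x$, whose
reduced cellular chain complex is $\Tot(F)$.
\end{prop}
\begin{proof}
Let $T$ be a $k$-dimensional model. The zigzag to $R\wedge S^{k-1}$ gives
an equivalence of each $T_x$ with $R_x\wedge S^{k-1}$. It also gives
generators of the groups $\widetilde H_k(T_x)$, with respect to which
every morphism $f$ has degree $\sgn(f)$.

Let $X_p\subset\|T\|$ be the part coming from the vertices with
$|u|\leq p$. Then $X_0=\bigvee_{|x|=0}T_x$. For $|u|=p\geq1$, collapsing
the faces $t_i=1$ of $I^u$ yields a based $p$-disc. So $X_p$ is the
mapping cone of a map
\[
\bigvee_{|x|=p}S^{p-1}\wedge T_x\longrightarrow X_{p-1}.
\]
Replacing the source and target of a map by equivalent spaces replaces
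its cone by an equivalent space. By induction we obtain compatible
equivalences $X_p\simeq Y_p$, where $Y_p$ is formed from $Y_{p-1}$ by
equivariantly attaching one $(p+k)$-disc for each $x$ with $|x|=p$, and
$Y_{-1}$ is a point. The group acts on each disc by a reflection. Thus
$Y_n$ is a CW complex with $(p+k)$-skeleton $Y_p$. Cutting each cell
along its fixed hyperplane makes $Y_n$ a $\ZZ_2$-CW complex.

The cellular chain groups are
$H_{p+k}(Y_p,Y_{p-1})\cong H_{p+k}(X_p,X_{p-1})$, with basis given by the
pieces $I^u\times T_x$. Orient each interval factor of $I^u$ from $1$ to
$0$. The facets of $I^u$ that are not collapsed are the $I^v$ for edges
$u\to v$, and they have incidence numbers $(-1)^{s_{u,v}}$. Over such a
facet, $T_x$ maps to $T_y$ with degree $\sum\sgn(f)$, the sum running
over the steps $f\from x\to y$. This is the differential of $\Tot(F)$.
\end{proof}

\begin{lem}\label{lem:moves}
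Let $K$ be a convex set of objects of $F$.
\begin{enumerate}[leftmargin=*]
\item\label{it:sign} Permuting the coordinates of the cube does not
change $|F|$. Neither does multiplying the sign of every morphism
$x\to y$ by $\zeta(x)\zeta(y)$, for a function $\zeta$ from objects to
$\{\pm1\}$.
\item\label{it:face} Suppose $K$ lies over the face on which certain
coordinates have fixed values $w$, and let $K_w$ be $K$ regarded as a
functor on that face. Then $|K|\simeq\Sigma^{|w|}|K_w|$.
\item\label{it:cancel} If $K'\subset K$ is upper or lower, and is matched
in some direction, then $|K|\simeq|K\setminus K'|$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{it:sign}) The total cofiber is symmetric in the coordinates. The
two versions of $R$ are isomorphic, by applying $r$ at the objects where
$\zeta=-1$.

(\ref{it:face}) For each fixed coordinate, the source or the target of
\eqref{eq:cone} is a point, according as its value is $0$ or $1$.

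(\ref{it:cancel}) A model $T$ of $F$ restricts to a model of every convex
set, and by Proposition~\ref{prop:unique} we may use these restrictions.
All morphisms act on $T$ by equivalences. If $K'$ is matched in direction
$i$, the maps in that direction in the cube of $T|_{K'}$ are wedges of
equivalences. So $\|T|_{K'}\|$ is equivariantly contractible, by
\eqref{eq:cone}.

Of the two sets $K'$ and $K\setminus K'$, let $A$ be the lower and $B$
the upper one. The space $\|T|_K\|$ is obtained from $\|T|_A\|$ by
attaching the pieces $I^u\times T_x$ for $x\in B$, in order of increasing
$|x|$. This gives a cofibration sequence
\[
\|T|_A\|\longrightarrow\|T|_K\|\longrightarrow\|T|_B\|.
\]
If the first term is contractible, the second map is an equivalence. If
the last term is contractible, the Puppe sequence shows that the first
map is an equivalence after one suspension.
\end{proof}

\subsection{Comparison with little boxes}\label{subsec:boxes}
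This subsection is needed only for Theorem~\ref{thm:compare}. A
\emph{homotopy coherent diagram} \cite{Vogt} assigns a space $T_x$ to
each object, and to each chain $x_0\to\dots\to x_m$ of non-identity
morphisms a family of maps $T_{x_0}\to T_{x_m}$ parametrized by
$t\in[0,1]^{m-1}$. On the face $t_i=1$ this is the family of the chain
with $x_i$ omitted. On the face $t_i=0$ it is the composite of the
families of the two parts into which $x_i$ cuts the chain. An ordinary
diagram is a coherent diagram that is constant in $t$. We form products
and smash products using the same parameter in each factor, and we
require natural transformations to commute strictly with all the maps.

Call a coherent diagram on $F$ \emph{separated} if, for any two distinct
chains that start at the same object and lie over the same chain of the
cube, and for any $t$, each point is sent to the basepoint by at least
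one of the two. The wedges $G(u)=\bigvee_{x\in F(u)}T_x$ then form a
coherent cube, as before. Extend it by basepoints to the category
$(0\leftarrow1\to*)^n$, and let $\|T\|$ be Vogt's homotopy colimit of the
extension.

This space is assembled from finitely many pieces $[0,1]^m\times G(u)$,
attached along their boundaries. So it commutes with suspension and, by
the gluing lemma, takes objectwise equivalences to equivalences. For a
strict cube it is the usual homotopy colimit, in which $G(u)$ is
multiplied by the nerve of the category of objects that receive a
morphism from $u$. That nerve is a product of $|u|$ intervals
$0\leftarrow1\to*$, so we recover $\Cof(G)$. Consequently
Lemma~\ref{lem:exchange} and the proof of Proposition~\ref{prop:unique}
apply unchanged to coherent diagrams.

We now recall the realization of \cite[\S4]{SSS}. For a subinterval
$J\subset[0,1]$, let $\tau_J\from[0,1]\to[0,1]$ be the map that is $0$ to
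the left of $J$, affine on $J$, and $1$ to the right of $J$. A
$k$-dimensional \emph{box refinement} assigns to each chain in $F$ a box
$J_1\times\dots\times J_k\subset[0,1]^k$, depending continuously on $t$.
The chain acts on the $c$th coordinate by $\tau_{J_c}$, followed by $r$
if $c=1$ and the composite of the chain is negative. The compatibility
conditions on the boxes say that this defines coherent diagrams
$P^1,\dots,P^k$ with value $[0,1]$. The condition that boxes have
disjoint interiors says that
\[
T=P^1/\{0,1\}\wedge\dots\wedge P^k/\{0,1\}
\]
is separated. The little box realization of $F$ is $\Sigma^{-k}\|T\|$. In
an equivariant refinement the intervals $J_1$ are symmetric under $r$,
and $\ZZ_2$ acts by $r$ on $P^1$.

\begin{prop}\label{prop:boxes}
Every little box realization of $F$ is stably equivalent to $|F|$,
equivariantly if the refinement is equivariant.
\end{prop}
\begin{proof}
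By the proof of Proposition~\ref{prop:unique}, it suffices to show that
$T\sim R\wedge S^{k-1}$. Let $E^c$ be the strict diagram with value
$[0,1]$ in which all morphisms act trivially, except that negative
morphisms and the group act by $r$ when $c=1$. Each structure map either
fixes the two endpoints in both $P^c$ and $E^c$, or exchanges them in
both. So the projections give natural transformations
\[
P^c/\{0,1\}\longleftarrow(P^c\times E^c)/\{(0,0),(1,1)\}
\longrightarrow E^c/\{0,1\}.
\]
These are objectwise equivalences, since the square deformation retracts
equivariantly onto its diagonal. The smash product of these zigzags over
$c$ joins $T$ to $R\wedge S^{k-1}$. For a non-equivariant refinement,
ignore the group throughout.
\end{proof}

\section{The odd Khovanov homotopy type}\label{sec:odd}

\subsection{The odd Khovanov Burnside functor}
Fix a diagram $L$ with the auxiliary data of \S\ref{sec:kh}. For an edge
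$u\to v$ and generators $x$ over $u$ and $y$ over $v$, draw a \emph{step}
$x\to y$ if $x$ occurs in $d_{u,v}(y)$, and take the coefficient as its
sign. The sign of a path of steps is the product of their signs, and its
\emph{route} is the sequence of their directions.

\begin{lem}\label{lem:short}
Let $x$ and $y$ be generators over $u\geq v$, with $|u|-|v|\leq3$. The
number of paths from $x$ to $y$ with a given sign and a given route is at
most one, and does not depend on the route.
\end{lem}
\begin{proof}
Fix a route, and let $m_+$ and $m_-$ count the positive and the negative
paths along it. Then $m_++m_-$ is a matrix entry of a composite in the
even cube, and $m_+-m_-$ is the same entry of the composite in the odd
cube. Both cubes commute, so $m_\pm$ do not depend on the route.

The route determines a cobordism $W$ from $L_v$ to $L_u$. Suppose it has
$c$ components, total genus $g$, and $\ell$ splits, and that $L_u$ has
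$b$ circles. Computing the Euler characteristic of $W$ gives
\[
\ell=(b-c)+g\geq g.
\]
Symmetrically there are at least $g$ merges. Hence $2g\leq3$, and so
$m_++m_-\leq2^g\leq2$. It remains to show that the odd composite vanishes
when $g=1$, for then $m_+=m_-$.

Let $V\subset\Lambda(u)$ be the subgroup spanned by differences of
circles of $L_u$ that lie on the same component of $W$. It has rank
$b-c=\ell-g$. Define $V$ likewise for each initial part of $W$. Up to
sign, each edge map is a ring homomorphism carrying the old $V$ into the
new $V$, followed in the case of a split by multiplication by an element
of the new $V$. By induction, the image of the composite lies in the
ideal generated by products of $\ell$ elements of $V$. If $g>0$, all
these products are zero.
\end{proof}

\begin{prop}\label{prop:functor}
Up to isomorphism, there is exactly one signed Burnside functor $F_o(L)$
whose objects are the generators and whose steps are the signed steps
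just defined.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:short}, a path of length two has a unique partner with
the same ends, the same sign, and the reverse route. On paths of length
$m$, let $\pi_i$ replace the $i$th and $(i+1)$st steps by their partner.
Clearly $\pi_i^2=1$, and $\pi_i\pi_{i'}=\pi_{i'}\pi_i$ for $|i-i'|>1$.
Moreover $\pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1}$. Indeed, the two
sides replace three consecutive steps by paths with the same ends, sign
and route, and these coincide by Lemma~\ref{lem:short}.

So the $\pi_i$ define an action of the symmetric group on $m$ letters. It
covers the simply transitive action on the routes between two given
vertices, and hence each orbit contains exactly one path along each
route. Take the orbits as morphisms and concatenation as composition.
Given $u\geq v\geq w$, using a route through $v$ proves \ref{it:uf}.

In any other signed Burnside functor with these steps, partners have the
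same composite, by \ref{it:uf} and the multiplicativity of signs. It
therefore receives a functor from $F_o(L)$. This is an isomorphism,
because on both sides the morphisms over $u\to v$ correspond to the paths
along one fixed route.
\end{proof}

In particular, $F_o(L)$ is the functor of \cite[\S5.1]{SSS}, which has
the same steps by definition. Steps preserve $q$. So when $L$ is
oriented, $F_o(L)$ is the disjoint union of the full subcategories
$F_o^j(L)$ on the generators of quantum grading $j$.

\begin{defn}\label{def:main}
The \emph{odd Khovanov spectrum} of an oriented diagram $L$ is
$\X_o(L)=\bigvee_j\X_o^j(L)$, where $\X_o^j(L)=\Sigma^{-n_-}|F_o^j(L)|$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Apply Proposition~\ref{prop:boxes} to $F_o^j(L)$, and desuspend $n_-$
times.
\end{proof}

\subsection{Invariance}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By construction, $\Tot(F_o^j(L))$ shifted down by $n_-$ is dual to
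$\Kc_o^{*,j}(L)$. So Proposition~\ref{prop:cells} gives the statement
about cells, and Proposition~\ref{prop:unique} gives independence of the
model. It remains to change the auxiliary data and the diagram. Every
argument below is carried out in one $q$-grading at a time, and we omit
this from the notation. The type of the edge assignment is kept fixed
until the last paragraph.

\medskip\noindent\textbf{Orderings and edge assignments.}
Reordering the crossings permutes the coordinates of the cube. Reordering
the circles multiplies each generator by a sign. The ratio of two edge
assignments of the same type is a cocycle on $[0,1]^n$, hence the
coboundary of a sign function on the vertices. All three changes are
covered by Lemma~\ref{lem:moves}(\ref{it:sign}).

\medskip\noindent\textbf{Arrows.}
Reversing the arrow at the $i$th crossing negates $d'$ on the splits in
direction $i$. Negate $\epsilon$ on the same edges. Then the maps $d$,
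and hence $F_o(L)$, are unchanged. A ladybug involving direction $i$
changes its type, and exactly one of its four signs changes. So the new
signs form an edge assignment of the original type.

\medskip
For the Reidemeister moves, label the resolutions of the crossings inside
the disc of the move by words $w$ in $0$ and $1$. Let $[w]$ be the set of
all generators with local resolution $w$. If that resolution has a closed
circle $O$ inside the disc, write $[w]=[w]_+\amalg[w]_-$, where $[w]_-$
consists of the monomials containing $O$. Edges that do not involve $O$
preserve this decomposition. The formulas for $d'$ show two things:
\begin{enumerate}[leftmargin=*,label=(c-\arabic*)]
\item\label{it:merge} if changing one letter from $0$ to $1$ turns $w$
into $w'$ and merges $O$ with another circle, the steps in that direction
give a bijection between $[w']$ and $[w]_+$;
\item\label{it:split} if it splits off $O$, the steps in that direction
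give a bijection between $[w']_-$ and $[w]$.
\end{enumerate}
These supply matched sets, which we delete using
Lemma~\ref{lem:moves}(\ref{it:cancel}). In the language of complexes, an
upper set is one that spans a subcomplex.

To recognize what remains, note that an edge assignment restricts to an
edge assignment of the same type on each face. Hence, by
Proposition~\ref{prop:functor}, if the local resolution $w$ gives the
diagram $L$, then $[w]$ is a copy of $F_o(L)$. If it gives $L\amalg O$,
we put $O$ last in all orderings, and then each of $[w]_+$ and $[w]_-$ is
a copy of $F_o(L)$.

\medskip\noindent\textbf{RI.}
Let $L'$ be $L$ with a kink added. For a positive kink, $O$ lies in the
$0$-resolution. The set $[0]_+\cup[1]$ is upper, and matched by
\ref{it:merge}. Deleting it leaves $[0]_-$. For a negative kink, $O$ lies
in the $1$-resolution. The set $[0]\cup[1]_-$ is lower, and matched by
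\ref{it:split}. Deleting it leaves $[1]_+$.

\medskip\noindent\textbf{RII.}
Let $L'$ have the two extra crossings, ordered so that $10$ resolves to
$L$ and $01$ contains $O$. Delete the upper set $[01]_+\cup[11]$, which
is matched by \ref{it:merge}. Then delete the lower set $[00]\cup[01]_-$,
which is matched by \ref{it:split}. This leaves $[10]$.

\medskip
In these three cases the remaining set is a copy of $F_o(L)$ over a face
with $|w|=0,1,1$ respectively. By Lemma~\ref{lem:moves}(\ref{it:face}),
$|F_o(L')|\simeq\Sigma^{|w|}|F_o(L)|$, and $n_-$ has increased by exactly
$|w|$. The grading $q$ changes by $-1,2,1$ respectively, while $n-3n_-$
changes by $1,-2,-1$. Hence $\X_o^j(L')\simeq\X_o^j(L)$.

\medskip\noindent\textbf{RIII.}
Let $\sigma_1,\sigma_2$ be the generators of the three-strand braid group
whose $0$-resolutions are the trivial braid. Every unoriented third move
follows from second moves and the relation
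$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. So let $L$ and $L'$
contain $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$
respectively, and agree elsewhere. They have the same $n$ and $n_-$.

Let $\widetilde L$ be the unoriented diagram with
$\sigma_1\sigma_2\sigma_1\sigma_2$ in the same disc. Its words ending in
$0$ form the cube of $L$, and its words beginning with $0$ form the cube
of $L'$. These identifications preserve $|v|$ and $q$. Exactly four words
have a closed circle, namely $1010$, $0101$, $1011$ and $1101$. Put
\[
U=[1110]\cup[0111]\cup[1111]\cup
[1010]_+\cup[0101]_+\cup[1011]_+\cup[1101]_+.
\]
Changing a $0$ to a $1$ in one of these seven words either gives one of
the first three, or turns $1010$ into $1011$ or $0101$ into $1101$. The
last two changes do not involve $O$. So $U$ is upper, and its complement
$K$ is convex. Let $K_0$ be the part of $K$ with last letter $0$. We
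claim that
\begin{equation}\label{eq:r3}
|F_o(L)|\simeq|K_0|\simeq|K|.
\end{equation}

The complement of $K_0$ in $F_o(L)$ is $[1010]_+\cup[1110]$. This set is
upper, and is matched in the second direction by \ref{it:merge}. That
proves the first equivalence. The complement of $K_0$ in $K$ is the union
of
\[
A=[0011]\cup[1011]_-\qquad\text{and}\qquad
B=[0001]\cup[0101]_-\cup[1001]\cup[1101]_-.
\]
The set $A$ is upper in $K$, because $[0111]$ and $[1111]$ lie in $U$.
It is matched in the first direction by \ref{it:split}. The set $B$ is
upper in $K\setminus A$, being all of its elements with last letter $1$.
It is matched in the second direction, again by \ref{it:split}. Deleting
$A$ and then $B$ proves \eqref{eq:r3}.

A half turn of the disc preserves $\sigma_1\sigma_2\sigma_1\sigma_2$ and
reverses all words, and the definition of $U$ is symmetric under this
reversal. So the same argument, with words read backwards, gives
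$|F_o(L')|\simeq|K|$. Therefore $\X_o^j(L)\simeq\X_o^j(L')$. By
Reidemeister's theorem, each type of edge assignment now yields a link
invariant.

\medskip\noindent\textbf{Type of the edge assignment.}
We use the rotation argument of \cite[Proposition~6.5]{LS}, which
\cite{SSS} also suggests and attributes to Viro. (We avoid
\cite[Lemma~2.4]{ORS}; see \cite{Bei,MW} concerning its proof.) Rotate
$L$ by a half turn about a line in the plane. This gives a diagram
$L^\rho$ of an isotopic link, with the same $n_-$, whose resolutions are
the reflections of those of $L$.

Give $L^\rho$ the reflected arrows on the $0$-resolutions. Its arrows on
the $1$-resolutions are then opposite to the reflected ones, so $d'$ is
negated on every split. Negate $\epsilon$ on every split as well, so that
the maps $d$ are unchanged. Every ladybug changes its type, while the
product of its signs is unchanged, since it has two splits. Thus a type X
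edge assignment for $L$ becomes a type Y edge assignment for $L^\rho$,
with the same Burnside functor. So the two link invariants coincide.
\end{proof}

\begin{rmk}
The fixed set of $\|R\wedge S\|$ is $\|S\|$, whose cellular differential
counts steps without their signs. So the fixed set of $\X_o^j(L)$ refines
the even Khovanov complex, shifted down by one, and its stable homotopy
type is also a link invariant. By Theorem~\ref{thm:compare} it is the
fixed set that \cite{SSS} identifies with a desuspension of the spectrum
of \cite{LS}.
\end{rmk}

\subsection{Questions}
\begin{enumerate}[leftmargin=*,label=(q-\arabic*)]
\item The canonical model uses one circle for every fork, which is far
more than necessary. Is there a strict model small enough to be useful
for computing Steenrod operations?
\item Migdail and Wehrli \cite{MW} proved that odd Khovanov homology is
functorial up to sign under link cobordisms. Can strict models be used
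to lift their proof to $\X_o$?
\end{enumerate}

\end{document}
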